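# A short proof of Goncharov's correspondence for Rota–Baxter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov proved that Rota–Baxter operators of weight 1 on a Lie algebra $\mathfrak g$ correspond bijectively to Rota–Baxter operators on the Hopf algebra $U(\mathfrak g)$, and similarly for groups. We give a short direct proof. The Rota–Baxter identity for $R$ says that the formula $b\triangleleft x=b_1R(S(b_2)xb_3)$ defines a right action of $\mathfrak g$ on $U(\mathfrak g)$. The extension of $R$ is then the orbit map $c\mapsto 1\triangleleft c$. This construction needs no second Lie algebra, no filtration and no Poincaré–Birkhoff–Witt basis.

## 1. The theorem and earlier proofs

Let $F$ be a field of characteristic $0$. There are three notions of Rota–Baxter operator.

- On a Lie algebra $\mathfrak g$, a Rota–Baxter operator of weight 1 is a linear map $R:\mathfrak g\to\mathfrak g$ such that
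$$[Rx,Ry]=R\big([Rx,y]+[x,Ry]+[x,y]\big).\tag{1}$$
- On a group $G$, it is a map $B:G\to G$ such that $B(g)B(h)=B(gB(g)hB(g)^{-1})$ [GLS].
- On a cocommutative Hopf algebra $H$, it is a coalgebra map $B:H\to H$ such that
$$B(a)B(c)=B\big(a_1B(a_2)\,c\,S(B(a_3))\big).\tag{2}$$

Here $\Delta a=a_1\otimes a_2$ is Sweedler's notation, and coalgebra maps preserve both $\Delta$ and $\varepsilon$.

**Theorem** (Goncharov [G, Theorems 1 and 2]).

**(a)** *For every Lie algebra $\mathfrak g$ over $F$, restriction to $\mathfrak g$ is a bijection from the Rota–Baxter operators on $U(\mathfrak g)$ to the Rota–Baxter operators of weight 1 on $\mathfrak g$.*

**(b)** *For every group $G$, restriction to $G$ is a bijection from the Rota–Baxter operators on $F[G]$ to those on $G$.*

Part (b) is immediate. The substance is the existence of an extension in (a), and I know of two earlier routes to it.

**Recursion.** Goncharov defines
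$$B(1)=1,\qquad B(xu)=R(x)B(u)-B([Rx,u]).$$
He proves by separate inductive computations that $B$ vanishes on the defining ideal of $U(\mathfrak g)$, satisfies (2), and is a coalgebra map. Li, Sheng and Tang [LST, §5] extend this construction to relative operators, and Li and Ou [LO] use the extension in prime characteristic. It is also the proof outlined in the recent paper of Bai, Guo and Wang [BGW, §3.1].

**Factorization.** The bracket $[Rx,y]+[x,Ry]+[x,y]$ defines a second Lie algebra $\mathfrak g_R$, and $R:\mathfrak g_R\to\mathfrak g$ is a homomorphism. There is a coalgebra isomorphism $\Phi:U(\mathfrak g_R)\to U(\mathfrak g)$ with
$$\Phi(1)=1,\qquad \Phi(xu)=x\Phi(u)+[Rx,\Phi(u)].$$
It goes back to Reshetikhin and Semenov-Tian-Shansky [RS], and is a case of the post-Lie version of the Oudom–Guin isomorphism [OG, ELM, EMM]. One can then take $B=U(R)\circ\Phi^{-1}$.

This route is short if the isomorphism is quoted, but the isomorphism contains the difficulty. A complete proof must construct $\mathfrak g_R$ and $\Phi$ and show that $\Phi$ is a coalgebra map. It must then prove that $\Phi$ is bijective, for instance by applying the Poincaré–Birkhoff–Witt (PBW) theorem to the associated graded algebras. Finally it must compute the transported product to obtain (2).

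**What is new.** The contribution is the proof in Section 3. Both earlier routes build words by adding letters on the left, where the formula for $B(xu)$ involves more than $x$ and $B(u)$. We add letters on the right. Then $B(ux)$ depends only on $B(u)$ and $x$, so $B$ is an orbit map for an action of $\mathfrak g$ itself. One commutator calculation replaces both the check on the defining ideal and the inversion of $\Phi$. The same formula gives uniqueness and the converse.

The operators of this action are a Hopf-algebraic form of the vector fields $g\mapsto g\,R(\mathrm{Ad}_{g^{-1}}x)$, familiar from the theory of dressing transformations [S]. To my knowledge they have not been used to prove this theorem.

## 2. Notation

Write $U=U(\mathfrak g)$. The letters $x,y,z$ denote elements of $\mathfrak g$, and $a,b,c,d,e$ denote elements of $U$. Numerical subscripts are always Sweedler indices. Since $U$ is cocommutative, these indices may be permuted freely, $S$ is a coalgebra map, and $S^2=\mathrm{id}$.

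Let $c^b=S(b_1)\,c\,b_2$ be the right adjoint action. It obeys the usual rules
$$c^1=c,\qquad (c^b)^d=c^{bd},\qquad 1^b=\varepsilon(b)1,\qquad (ce)^b=c^{b_1}e^{b_2},\qquad c^z=[c,z].$$
In particular $x^b\in\mathfrak g$ and $[x,y]^b=[x^{b_1},y^{b_2}]$.

Besides the universal property of $U$, we use one classical fact: in characteristic $0$, the Lie algebra $\mathfrak g$ is the space of primitive elements of $U$ [M, Proposition 5.5.3]. It serves only to show that restriction to $\mathfrak g$ makes sense.

## 3. The proof

### Step 1. Rewriting the two identities

For a coalgebra map $B:U\to U$, identity (2) reads $B(a)B(c)=B(a_1c^{SB(a_2)})$. It is equivalent to
$$B(ac)=B(a_1)\,B\big(c^{B(a_2)}\big).\tag{2'}$$
Indeed, the substitutions $a\otimes c\mapsto a_1\otimes c^{B(a_2)}$ and $a\otimes c\mapsto a_1\otimes c^{SB(a_2)}$ are mutually inverse by the antipode axiom. The first turns (2) into (2′), and the second turns (2′) into (2).

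For any linear map $R:\mathfrak g\to\mathfrak g$, define
$$b\triangleleft x=b_1\,R(x^{b_2}).\tag{3}$$
Then $1\triangleleft x=Rx$ and $z\triangleleft x=z\,Rx+R[x,z]$. Hence (1) is equivalent to
$$(Rx)\triangleleft y-(Ry)\triangleleft x=R[x,y].\tag{1'}$$

### Step 2. Restriction and uniqueness

Let $B$ be a Rota–Baxter operator on $U$. The element $B(1)$ is group-like, hence invertible, and (2′) gives $B(1)=B(1)^2$. So $B(1)=1$. Therefore $B$ preserves primitive elements and restricts to a linear map $R:\mathfrak g\to\mathfrak g$.

Taking $c=x$ in (2′) gives
$$B(ax)=B(a)\triangleleft x.\tag{4}$$
Since $\mathfrak g$ generates $U$, this shows that $R$ determines $B$. Applying $B$ to $xy-yx=[x,y]$ and using (4) gives (1′). Thus $R$ is a Rota–Baxter operator of weight 1.

### Step 3. Existence

Let $R$ satisfy (1). For $c\in\mathfrak g$ and all $b,d\in U$, definition (3) gives
$$(bd)\triangleleft c=b_1\,(d\triangleleft c^{b_2}),\tag{5}$$
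$$\Delta(b\triangleleft c)=(b_1\triangleleft c_1)\otimes(b_2\triangleleft c_2),\qquad \varepsilon(b\triangleleft c)=\varepsilon(b)\varepsilon(c),\tag{6}$$
where $b\triangleleft1=b$. Both sides of (5) equal $b_1d_1R(c^{b_2d_2})$, and (6) holds because the values of $R$ are primitive.

By (5),
$$(b\triangleleft x)\triangleleft y=b_1\big(R(x^{b_2})\triangleleft y^{b_3}\big).$$
Antisymmetrizing and using (1′), we get
$$(b\triangleleft x)\triangleleft y-(b\triangleleft y)\triangleleft x=b_1R[x^{b_2},y^{b_3}]=b\triangleleft[x,y].\tag{7}$$
So $\triangleleft$ is a right action of $\mathfrak g$. By the universal property it extends to a right $U$-module structure on $U$.

Now (5) and (6) hold for every $c\in U$. They hold for $c=1$ and for $c\in\mathfrak g$, and if they hold for $c$ and $e$, then they hold for $ce$:
$$
\begin{aligned}
(bd)\triangleleft(ce)&=\big(b_1(d\triangleleft c^{b_2})\big)\triangleleft e=b_1\big((d\triangleleft c^{b_2})\triangleleft e^{b_3}\big)=b_1\big(d\triangleleft(ce)^{b_2}\big),\\
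\Delta(b\triangleleft(ce))&=\big((b_1\triangleleft c_1)\triangleleft e_1\big)\otimes\big((b_2\triangleleft c_2)\triangleleft e_2\big)=\big(b_1\triangleleft(ce)_1\big)\otimes\big(b_2\triangleleft(ce)_2\big),\\
\varepsilon(b\triangleleft(ce))&=\varepsilon(b\triangleleft c)\,\varepsilon(e)=\varepsilon(b)\,\varepsilon(ce).
\end{aligned}
$$

Define
$$B(c)=1\triangleleft c.$$
Then $B$ extends $R$, and $B$ is a coalgebra map by (6) with $b=1$. The module axiom and (5), with $b=B(a)$ and $d=1$, give
$$B(ac)=B(a)\triangleleft c=B(a_1)\,B\big(c^{B(a_2)}\big).$$
This is (2′), and part (a) is proved.

### Step 4. Groups

The group-like elements of $F[G]$ are the elements of $G$. So the coalgebra maps $F[G]\to F[G]$ are exactly the linear extensions of maps $G\to G$. Identity (2) is bilinear in $(a,c)$, and on $G\times G$ it is the Rota–Baxter identity for groups. This proves (b). $\qquad\blacksquare$

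**Example.** The proof gives the explicit formula
$$B(xy\cdots z)=\big(\cdots((1\triangleleft x)\triangleleft y)\cdots\big)\triangleleft z.$$
For $R=-\mathrm{id}$ we have $b\triangleleft x=-b_1S(b_2)xb_3=-xb$, so $B$ is the antipode.

## 4. A by-product: relative operators over any ring

This section is not needed for the Theorem. It records what the same argument gives in general, with no use of PBW.

Let $k$ be a commutative ring. Let $H$ be a cocommutative Hopf algebra over $k$, with primitive elements $P(H)$. Let $\mathfrak l$ be a Lie algebra over $k$ with a right $H$-module structure $x\mapsto x^b$ such that $[x,y]^b=[x^{b_1},y^{b_2}]$.

The diagonal action of $H$ on the tensor algebra of $\mathfrak l$ preserves the span of the elements $x\otimes y-y\otimes x-[x,y]$. It therefore descends to $U(\mathfrak l)$, where it obeys the first four rules of Section 2. The canonical map $\iota:\mathfrak l\to U(\mathfrak l)$ is $H$-linear. We do not assume that it is injective.

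**Proposition.** *The assignment $B\mapsto B\circ\iota$ is a bijection from the coalgebra maps $B:U(\mathfrak l)\to H$ satisfying*
$$B(a)B(c)=B\big(a_1c^{SB(a_2)}\big)$$
*to the linear maps $R:\mathfrak l\to P(H)$ satisfying*
$$[Rx,Ry]=R\big(x^{Ry}-y^{Rx}+[x,y]\big).\tag{8}$$

*Proof.* Read Steps 1–3 with $x,y\in\mathfrak l$, $z\in P(H)$, $b,d\in H$ and $a,c,e\in U(\mathfrak l)$. In Step 1 we now have $z\triangleleft x=z\,Rx+R(x^z)$, so (1′) is equivalent to (8). In Step 2, preservation of primitive elements says that $R=B\circ\iota$ takes values in $P(H)$. In Step 3, equation (7) makes $H$ a right $U(\mathfrak l)$-module. All other formulas are unchanged. $\blacksquare$

Over a field of characteristic $0$, the case $H=U(\mathfrak g)$ recovers the extension theorem for relative Rota–Baxter operators in [LST]. Their left action is $b\rightharpoonup c=c^{S(b)}$.

Over a field of characteristic $p$, take $\mathfrak l=\mathfrak g$ and $H=U(\mathfrak g)$ with the adjoint action. The Rota–Baxter operators on $U(\mathfrak g)$ then correspond to the linear maps $R:\mathfrak g\to P(U(\mathfrak g))$ satisfying (1). Such a map need not take values in $\mathfrak g$, as $\mathfrak g=kx$ with $Rx=x^p$ shows. So the hypothesis on the characteristic in part (a) cannot be dropped.
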